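\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=0.9in]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Integral Schur--Weyl Duality for the Multiset Partition Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $0$, the multiset partition algebra $\MP_\lambda(n)$ and the symmetric group $S_n$ are in Schur--Weyl duality on a tensor product $\Sym^\lambda$ of symmetric powers. For every partition $\lambda$ and every commutative ring $R$, we decide whether this duality holds over $R$ for all $n$. If it does not, it fails for every $n\geqslant 2|\lambda|$. Over $\ZZ$ it holds exactly for the hooks and for $(3,2,1^r)$, $(5,2,1^r)$ and $(8,3,1^r)$. The proof uses a necessary and sufficient condition for a Young permutation module to have the double centralizer property, which also yields the classification of the modules $M^\lambda$ with this property. Finally, we give the exact semisimplicity criterion for multiset partition algebras in every characteristic.
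\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be an $n$-dimensional complex vector space. Classical Schur--Weyl duality says that the operators on $V^{\otimes k}$ coming from $GL(V)$, and those coming from $S_k$, span each other's centralizers. The usual proof rests on complete reducibility. Nevertheless, by the work of Carter and Lusztig~\cite{CL} and of De Concini and Procesi~\cite{DP}, the statement is true over every infinite field.

Replacing $GL(V)$ by the group $S_n$ of permutation matrices leads to the partition algebra of Jones~\cite{Jones} and Martin~\cite{Martin}. Bowman, Doty and Martin~\cite{BDM} proved that this duality holds over every commutative ring. Donkin~\cite{Donkin} recovered their theorem by proving the double centralizer property for a large class of Young permutation modules. Some hypothesis is needed here. Doty and Nyman~\cite{DN} observed that the annihilator of a Young permutation module can grow on reduction modulo $p$, and~\cite{Donkin} contains an example in which the double centralizer property fails.

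For a partition $\lambda=(\lambda_1,\ldots,\lambda_s)$ of $k$ and a commutative ring $R$, put
\[
\Sym^\lambda(R^n)=\Sym^{\lambda_1}(R^n)\otimes\cdots\otimes\Sym^{\lambda_s}(R^n).
\]
Narayanan, Paul and Srivastava~\cite{NPS} introduced the multiset partition algebra $\MP_\lambda(\xi)$. They proved that $\MP_\lambda(n)$ and $S_n$ generate each other's centralizers on this space when $R$ is a field of characteristic $0$. The partition algebra is the case $\lambda=(1^k)$. Related algebras in characteristic $0$ were studied by Orellana and Zabrocki~\cite{OZ}, by Wilson~\cite{AW}, and by Orme\~no Bast\'ias, Martin and Ryom-Hansen~\cite{OMR}.

The algebra $\MP_\lambda(n)$ is defined over $\ZZ$, and it maps onto the centralizer of $S_n$ over any ring. The problem is the other half of the duality, namely the surjectivity of
\begin{equation}\label{eq:main}
RS_n\longrightarrow \End_{\MP_\lambda(n)}\big(\Sym^\lambda(R^n)\big).
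\end{equation}
In view of~\cite{BDM} one might expect this always to hold, but it does not. Our main result is Theorem~\ref{thm:main}. For a field $R$ of characteristic $p>0$, it says that~\eqref{eq:main} is surjective for all $n$ precisely in the following cases:
\begin{itemize}
\item $\lambda_2<p$;
\item $\lambda_2=p>\lambda_3$, $\ p\mid\lambda_1+1$, and $\lambda_1<\min\{p^2+p,\ 4p+\lambda_3+\cdots+\lambda_s\}$;
\item $p=2$, $\lambda_3\leqslant1$, and $(\lambda_1,\lambda_2)$ is one of $(4,3)$, $(6,3)$, $(8,3)$, $(7,4)$.
\end{itemize}
For a general ring, the condition must hold at each prime that is not a unit. In all remaining cases the duality fails throughout the range $n\geqslant2k$. It then holds for an initial interval of values of $n$ (Proposition~\ref{prop:mono}), whose endpoint we do not determine in general. The positive result for hooks can be deduced from~\cite{Donkin}, and we do not claim it as new.

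Theorem~\ref{thm:criterion} turns the sufficient condition of~\cite{Donkin} into a necessary and sufficient one. With it we find, in Theorem~\ref{thm:young}, all the transitive modules $M^\lambda$ with the double centralizer property. These are also the modules $M^\lambda$ whose annihilator has the same dimension as in characteristic $0$, the question raised by the example of~\cite{DN}. To our knowledge, neither classification was known. Our devices of adding a row or a column to a vector are in the spirit of James's row and column removal principles.

In characteristic $0$, it is shown in~\cite{NPS} that $\MP_\lambda(v)$ is semisimple for $v\notin\{0,1,\ldots,2k-2\}$. A converse for the spherical partition algebra, which corresponds to $\lambda=(k)$, was obtained in~\cite{OMR} for $v\neq0$. The partition algebra over an arbitrary field was treated by Shalile~\cite{Sh}. Theorem~\ref{thm:ss} gives the exact criterion for all $\lambda$ in all characteristics.

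Unless stated otherwise, $F$ is an algebraically closed field of characteristic $p>0$. The properties studied in Sections~\ref{sec:young} and~\ref{sec:swd} concern ranks of integer matrices, so they depend only on $p$.

\section{Preliminaries}

\subsection{Young permutation modules}
Let $\alpha$ be a composition of $n$, with zero parts allowed. A \emph{tabloid} of shape $\alpha$ is an ordered set partition $(A_1,A_2,\ldots)$ of $\{1,\ldots,n\}$ with $|A_i|=\alpha_i$. The tabloids form a basis of the self-dual $FS_n$-module $M^\alpha$, whose elements we also regard as functions on tabloids. We write $\alpha!=\prod_i\alpha_i!$, and we compare compositions in the dominance order $\dom$ after sorting their parts. A \emph{coarsening} of $\alpha$ is obtained by merging rows.

A \emph{Young permutation module} is a direct sum of modules $M^\nu$, and the partitions $\nu$ that occur are its \emph{types}. A module $M$ has the \emph{double centralizer property} if the group algebra maps onto $\End_A(M)$, where $A=\End_{S_n}(M)$.

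If $\mu\dom\nu$ are partitions, then $\mu$ is obtained from $\nu$ by \emph{moves}. Each move transfers one box from a row $j$, the \emph{donor}, to a row $i<j$, the \emph{recipient}. We always choose the moves so that no row is both a donor and a recipient. They may then be performed in any order. At each step the recipient is at least as long as the donor, so each step goes up in the dominance order.

\subsection{Tensor space}\label{sec:tensor}
Let $E$ have a finite basis $\{u_x\}$. The weight spaces of $E^{\otimes n}$ are the modules $M^\alpha$, and the Schur algebra $\End_{S_n}(E^{\otimes n})$ is spanned by the image of $GL(E)$; see~\cite{Green}. Hence $w\in M^\alpha$ is killed by all $S_n$-maps $M^\alpha\to M^\beta$ if and only if $\beta$ is not a weight of the $GL(E)$-module $\langle w\rangle$ generated by $w$. The transvection $u_y\mapsto u_y+tu_x$ acts as $\sum_r t^r\psi^{(r)}_{xy}$, where $\psi^{(r)}_{xy}$ transfers $r$ entries from row $y$ to row $x$ in all possible ways.

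For two rows, we identify $M^{(c,m-c)}$ with the part of degree $c$ of $F[z_1,\ldots,z_m]/(z_1^2,\ldots,z_m^2)$. A tabloid with first row $C$ corresponds to $z_C=\prod_{i\in C}z_i$. Then $\psi^{(r)}_{12}$ is multiplication by the elementary symmetric polynomial $\sigma_r$, and $\sigma_i\sigma_j=\binom{i+j}{i}\sigma_{i+j}$. The next lemma is of a familiar kind in the theory of inclusion matrices; compare~\cite{RW}.

\begin{lemma}\label{lm:sigma}
Let $f$ be homogeneous of degree $c$, with $m>2c$. Then $f=0$ if either $c<p-1$ and $\sigma_1f=0$, or $c<p^2-1$ and $\sigma_1f=\sigma_pf=0$.
\end{lemma}
\begin{proof}
For $0<j<p^2$, the element $\sigma_j$ is divisible by $\sigma_1$ if $p\nmid j$, and by $\sigma_p$ otherwise. So in both cases $\sigma_jf=0$ for $1\leqslant j\leqslant c+1$. Take disjoint sets $C$ and $Y$ of sizes $c$ and $c+1$, and set all other variables equal to zero. The terms of degree $c+1$ in the identity
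\[
\prod_{i\in C}(1+z_i)=\prod_{i\in Y}(1-z_i)\sum_{j\geqslant0}\sigma_j
\]
show that $z_Y$ lies in the ideal $(\sigma_1,\ldots,\sigma_{c+1})$. Thus $z_Yf=0$, so the coefficient of $z_C$ in $f$ is zero.
\end{proof}

\subsection{The multiset partition algebra over a ring}\label{sec:mp}
Fix a partition $\lambda=(\lambda_1,\ldots,\lambda_s)$ of $k\geqslant1$, and put $\lambda_i=0$ for $i>s$. Let $\ep_1,\ldots,\ep_s$ be the standard basis of $\ZZ^s$, and let $\mathcal V_\lambda=\{x\in\ZZ^s\mid 0\leqslant x_i\leqslant\lambda_i\}$. The monomial basis of $\Sym^\lambda(R^n)$ is indexed by the $n$-tuples of elements of $\mathcal V_\lambda$ with sum $\lambda$. So, if $E$ has basis $\{u_x\mid x\in\mathcal V_\lambda\}$, then
\begin{equation}\label{eq:weights}
\Sym^\lambda(F^n)=\bigoplus_{\alpha\,:\ \sum_x\alpha(x)x=\lambda}M^\alpha\ \subseteq\ E^{\otimes n}.
\end{equation}

The algebra $\MP_\lambda(\xi)$ has a basis indexed by multiset partitions. The structure constants in~\cite[Section 6]{NPS} are sums of terms $\binom{\xi-a}{b}$ multiplied by multinomial coefficients, so they are integer-valued polynomials. Hence $\MP_\lambda(v)$ is defined over any commutative ring $R$ for each $v\in\ZZ$. For $v=n\geqslant 1$, the basis elements with at most $n$ blocks act on $\Sym^\lambda(R^n)$ as the operators attached to the $S_n$-orbits on pairs of monomials, and the others act as zero. These operators form a basis of the centralizer over any ring. Therefore $\MP_\lambda(n)$ maps onto $\End_{S_n}(\Sym^\lambda(R^n))$, isomorphically if $n\geqslant2k$. In particular, the surjectivity of~\eqref{eq:main} is the double centralizer property for $\Sym^\lambda(R^n)$.

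\section{Double centralizers of Young permutation modules}\label{sec:young}

\subsection{A criterion}
For a set $\Sigma$ of partitions of $n$, let $\Sigma^+$ be the set of partitions that dominate some member of $\Sigma$. Put $M_\Sigma=\bigoplus_{\nu\in\Sigma}M^\nu$ and $D(\Sigma)=\sum_{\mu\in\Sigma^+}f_\mu^2$, where $f_\mu$ is the number of standard tableaux of shape $\mu$.

\begin{definition}
Let $K(\mu;\Sigma)$ be the common kernel of all $S_n$-maps $M^\mu\to M^\nu$ with $\nu\in\Sigma$. We say that $\Sigma$ \emph{detects} $\mu$ if $K(\mu;\Sigma)=0$, and that $\Sigma$ is \emph{complete} if it detects every member of $\Sigma^+$. We use the same terms for compositions, and write $\nu$ for $\{\nu\}$.
\end{definition}

Detection is transitive, and $\nu$ detects its coarsenings. Suppose that the same extra rows $\tau$ are appended to $\mu$ and to all members of $\Sigma$, and let $w$ lie in the resulting kernel. Then, for each fixed choice of the entries of the rows $\tau$, the corresponding component of $w$ lies in $K(\mu;\Sigma)$. In particular, appending rows preserves detection.

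The following result is due to Donkin~\cite{Donkin}. We include a short proof for completeness.

\begin{proposition}\label{prop:donkin}
If $\Sigma=\Sigma^+$, then $M=M_\Sigma$ has the double centralizer property, and the image of $FS_n$ in $\End_F(M)$ has dimension $D(\Sigma)$.
\end{proposition}
\begin{proof}
We use the codeterminant basis~\cite{Green2}; see also~\cite[Chapter 4]{Mathas}. To each semistandard tableau $T$ of shape $\kappa$ and content $\alpha$ are attached maps $y_T\colon M^\kappa\to M^\alpha$ and $y_T^*\colon M^\alpha\to M^\kappa$, which are the identity if $\alpha=\kappa$. The products $y_Ty_U^*$, where $T$ and $U$ have the same shape and have contents $\alpha$ and $\beta$, form a basis of $\Hom_{S_n}(M^\beta,M^\alpha)$.

Identify $FS_n$ with $M^{(1^n)}$ and $M$ with $\Hom_{S_n}(FS_n,M)$. Put $A=\End_{S_n}(M)$ and $H=\Hom_{S_n}(M,FS_n)$. Taking the coefficient of the identity gives $H\cong M^*$. So the dual of $H\otimes_AM$ is $\End_A(M)$, and the transpose of the evaluation map $H\otimes_AM\to FS_n$ is the action map $FS_n\to\End_A(M)$.

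The space $H\otimes_AM$ is spanned by tensors of two maps passing through some $M^\mu$ with $\mu\in\Sigma$. Expand both maps in the basis above. A term whose shape $\kappa$ is not $\mu$ has $\kappa\triangleright\mu$, and it contains a factor lying in $A$. Moving this factor across the tensor sign gives a tensor passing through $M^\kappa$. By descending induction, $H\otimes_AM$ is spanned by the $y_T\otimes y_U^*$ with $T$ and $U$ standard of a common shape in $\Sigma$. These $D(\Sigma)$ elements have linearly independent images in $FS_n$. Both assertions follow.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a Young permutation module $M$ with set of types $\Sigma$, the following are equivalent.
\begin{enumerate}
\item $M$ has the double centralizer property.
\item The image of $FS_n$ in $\End_F(M)$ has dimension $D(\Sigma)$, as it does in characteristic $0$.
\item $\Sigma$ is complete.
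\end{enumerate}
\end{theorem}
\begin{proof}
Put $M^+=M_{\Sigma^+}$, $A=\End_{S_n}(M)$ and $A^+=\End_{S_n}(M^+)$.

$(1)\Rightarrow(2)$. In characteristic $0$, the image and $\End_A(M)$ both have dimension $D(\Sigma)$, by Young's rule. The first dimension is the rank of an integer matrix, and the second is the nullity of one. So modulo $p$ the first is at most $D(\Sigma)$ and the second is at least $D(\Sigma)$.

$(2)\Rightarrow(3)$. Suppose that $0\neq w\in K(\mu;\Sigma)$ with $\mu\in\Sigma^+$. Choose a simple $A^+$-submodule $L$ of $A^+w$. Its weight spaces for $\nu\in\Sigma$ are zero. The algebra $A^+$ is a truncation of a Schur algebra by a sum of weight idempotents, so its simple modules are isomorphic to their contravariant duals~\cite[Sections 3.3 and 6.2]{Green}. The same is true of $M^+$, by the bilinear form for which the tabloids are orthonormal. Hence $L$ is also a quotient of $M^+$, and some $A^+$-endomorphism of $M^+$ has image $L$.

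By Proposition~\ref{prop:donkin}, this endomorphism is the action of an element $z\in FS_n$. It preserves weight spaces, so $z$ kills $M$, although it does not kill $M^+$. Thus the image of $FS_n$ in $\End_F(M)$ is a proper quotient of an algebra of dimension $D(\Sigma)$.

$(3)\Rightarrow(1)$. This is the standard argument of~\cite[Section 14]{AF}. The maps $\eta\colon M^+\to M$ have zero common kernel. By duality, the images of the maps $\theta\colon M\to M^+$ span $M^+$. Given $b\in\End_A(M)$, set $b^+(\sum\theta_im_i)=\sum\theta_ibm_i$. This is well defined, because $\eta(\sum\theta_ibm_i)=b\eta(\sum\theta_im_i)$ for every $\eta$. The map $b^+$ commutes with $A^+$, so it is the action of some $z\in FS_n$. Since $b\eta=\eta b^+=z\eta$, and the images of the maps $\eta$ span $M$, we get $b=z$ on $M$.
\end{proof}

\begin{corollary}\label{cor:ring}
A Young permutation module has the double centralizer property over a commutative ring $R$ if and only if it has this property in characteristic $p$ for every prime $p$ that is not a unit in $R$.
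\end{corollary}
\begin{proof}
Let $M$ and $A$ be the module and its centralizer over $\ZZ$, and put $C=M^*\otimes_AM$. Taking matrix coefficients gives a map $c$ from $C$ to the group of integer-valued functions on $S_n$. The double centralizer over $R$ is $\Hom_\ZZ(C,R)$, and the action map is $\Hom_\ZZ(c,R)$.

The action map is surjective over the rationals. So the kernel of $c$ is the torsion subgroup $T$ of $C$, and $c$ has nonzero elementary divisors $d_1,\ldots,d_{D(\Sigma)}$ on $C/T$. The property holds over $R$ if and only if $\Hom_\ZZ(T,R)=0$ and every $d_i$ is a unit in $R$. By the equivalence of (1) and (2), it fails in characteristic $p$ exactly when $p$ divides some $d_i$. In particular, every prime dividing $|T|$ divides some $d_i$. The corollary follows.
\end{proof}

\subsection{Transitive modules}

\begin{definition}
A partition $\lambda$ is \emph{$p$-admissible} if one of the following holds:
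\begin{itemize}
\item[(A0)] $\lambda_2<p$;
\item[(A1)] $\lambda_2=p>\lambda_3$ and $p\mid\lambda_1+1$;
\item[(A2)] $p=2$, $\lambda_2=3$, $\lambda_3\leqslant1$, and $\lambda_1$ is even;
\item[(A3)] $p=2$, $\lambda_2=4$, $\lambda_3\leqslant1$, and $\lambda_1\equiv3\pmod4$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:young}
In characteristic $p$, the module $M^\lambda$ has the double centralizer property if and only if $\lambda$ is $p$-admissible.
\end{theorem}

We need two lemmas. Write $v_p$ for the $p$-adic valuation.

\begin{lemma}\label{lm:obstruct}
Let $\mu$ and $\nu$ be compositions of $n$ with $m$ entries.
\begin{enumerate}
\item If $v_p(\mu!)<v_p(\nu!)$, then $K(\mu;\nu)$ contains the constant functions.
\item If $K(\mu;\nu)\neq0$, then $K(\mu+(1^m);\nu+(1^m))\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The orbit basis of $\Hom_{S_n}(M^\mu,M^\nu)$ is indexed by the non-negative integer matrices $(a_{ij})$ with row sums $\mu$ and column sums $\nu$. The map indexed by $(a_{ij})$ sends the constant $1$ to the constant $\nu!/\prod a_{ij}!$. This is divisible by $p$, because $\prod a_{ij}!$ divides $\mu!$.

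(2) Let $\dim E=m$, and let $\delta\in E^{\otimes m}$ be the antisymmetrization of $u_1\otimes\cdots\otimes u_m$. Then $\langle w\otimes\delta\rangle\cong\langle w\rangle\otimes\det$. Now use Section~\ref{sec:tensor}.
\end{proof}

\begin{lemma}\label{lm:tworow}
Let $x\geqslant y\geqslant1$.
\begin{enumerate}
\item If $y=1$, or if $(x-1,y-1)$ detects $(x,y-2)$, then every element of $K((x+1,y-1);(x,y))$ is constant.
\item If $(x,y)$ is $p$-admissible, then it detects $(x+j,y-j)$ for $0\leqslant j\leqslant y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $y=1$ is trivial. Otherwise take $\dim E=2$, let $w$ lie in the kernel, and let $t$ be a transposition. Up to the order of the tensor factors, $(1-t)w=w'\otimes\delta$ with $w'\in M^{(x,y-2)}$. The module $\langle w'\rangle\otimes\det$ is a quotient of $\langle w\rangle$, so $(x-1,y-1)$ is not a weight of $\langle w'\rangle$. Hence $w'=0$, and $w$ is fixed by every transposition.

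(2) The pairs $(x-1,y-1)$ and $(x+1,y-1)$ are again $p$-admissible. By induction on $y$ it suffices to treat $j=1$, and by (1) the kernel then consists of constants. Index tabloids by their second rows, and consider the maps that send a $(y-1)$-set to the sum of the $y$-sets containing it, or to the sum of those disjoint from it. They multiply constants by $y$ and by $\binom{x}{y-1}$ respectively. In each of (A0)--(A3), one of these two numbers is prime to $p$.
\end{proof}

In particular, \emph{the result of a move whose donor has length less than $p$ is detected by the composition preceding that move}. We use this repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:young}]
By Theorem~\ref{thm:criterion}, we must show that $\lambda$ is complete exactly when it is $p$-admissible. Suppose that $\lambda$ is $p$-admissible and $\mu\dom\lambda$. Perform first the moves from row $2$ to row $1$, whose result is detected by Lemma~\ref{lm:tworow}(2). All remaining donors have length less than $p$. So $\lambda$ detects $\mu$.

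Conversely, let $\lambda$ be complete with $\lambda_2\geqslant p$. By Lemma~\ref{lm:obstruct}, $\lambda$ stays complete when its first column is removed, and no sequence of moves lowers $v_p(\lambda!)$. We argue by increasing $\lambda_2$.

Let $\lambda_2=p$. A move from row $2$ to row $1$ shows that $p\mid\lambda_1+1$. A move from row $3$ to row $2$ rules out $\lambda_3=p$. This gives (A1).

Let $\lambda_2=p+1$. Removing a column gives $p\mid\lambda_1$ and $\lambda_3\leqslant p$. If $p$ is odd, two moves from row $2$ to row $1$ lower the valuation. So for odd $p$ this case is impossible, and hence so is every larger $\lambda_2$. For $p=2$, a move from row $3$ to row $1$ rules out $\lambda_3=2$. This gives (A2).

Let $p=2$ and $\lambda_2=4$. Removing a column gives $\lambda_3\leqslant2$. A move from row $2$ to row $1$ shows that $4\mid\lambda_1+1$, and a move from row $3$ to row $2$ rules out $\lambda_3=2$. This gives (A3).

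Finally, let $p=2$ and $\lambda_2=5$. Removing a column gives $4\mid\lambda_1$, and then two moves from row $2$ to row $1$ lower the valuation. So $\lambda_2\geqslant5$ is impossible.
\end{proof}

\section{Schur--Weyl duality for the multiset partition algebra}\label{sec:swd}

\begin{definition}
A $p$-admissible partition $\lambda$ is \emph{strongly $p$-admissible} if, in addition,
\[
\lambda_1<\min\{p^2+p,\ 4p+\lambda_3+\cdots+\lambda_s\}\ \text{ in case (A1)},\qquad \lambda_1\leqslant8\ \text{ in cases (A2) and (A3)}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring and let $\lambda$ be a partition of $k$. The following are equivalent.
\begin{enumerate}
\item For every $n\geqslant1$, the algebras $\MP_\lambda(n)$ and $RS_n$ map onto each other's centralizers in $\End_R(\Sym^\lambda(R^n))$.
\item This holds for some $n\geqslant2k$.
\item The partition $\lambda$ is strongly $p$-admissible for every prime $p$ that is not a unit in $R$.
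\end{enumerate}
\end{theorem}

Intersecting the conditions over all primes gives the following.

\begin{corollary}
Schur--Weyl duality holds on $\Sym^\lambda(R^n)$ for all $n$ and all commutative rings $R$ if and only if $\lambda$ is a hook or one of $(3,2,1^r)$, $(5,2,1^r)$, $(8,3,1^r)$ with $r\geqslant0$.
\end{corollary}

\textbf{Reduction to completeness.} Let $\Sigma_n$ be the set of types of $\Sym^\lambda(F^n)$. By Section~\ref{sec:mp}, Theorem~\ref{thm:criterion} and Corollary~\ref{cor:ring}, it suffices to prove two statements. If $\lambda$ is not strongly $p$-admissible, then $\Sigma_n$ is incomplete for all $n\geqslant2k$. If it is, then $\Sigma_n$ is complete for all $n$. These are proved in Sections~\ref{sec:fail} and~\ref{sec:hold}.

Since $p\mid\lambda_1+1$ in case (A1), the extra condition in that case is equivalent to
\begin{equation}\label{eq:A1}
\lambda_1-2p<\min\{p^2-1,\ 2p+\lambda_3+\cdots+\lambda_s\}.
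\end{equation}

\subsection{Failure of the duality}\label{sec:fail}
Let $E$ be as in~\eqref{eq:weights}, and let $\deg$ be a linear form on $\ZZ^s$ with all $\deg\ep_i>0$. The \emph{degree} of a weight $\alpha$ is $\sum_x\alpha(x)\deg x$. Let $L\leqslant GL(E)$ be the Levi subgroup preserving the grading of $E$ in which $u_x$ has degree $\deg x$.

\begin{lemma}\label{lm:lift}
Let $0\neq w\in E^{\otimes m}$, with $m\leqslant k$, have weight $\alpha$ of degree $\deg\lambda$, where $\alpha(0)=0$. Suppose that:
\begin{enumerate}
\item $\psi^{(r)}_{xy}w=0$ whenever $r\geqslant1$ and $0<\deg x<\deg y$;
\item the $L$-module generated by $w$ has no weight $\beta$ with $\sum_x\beta(x)x=\lambda$;
\item $\alpha$ dominates some weight $\beta$ with $\beta(0)=0$ and $\sum_x\beta(x)x=\lambda$.
\end{enumerate}
Then $\Sigma_n$ is incomplete for every $n\geqslant2k$.
\end{lemma}
\begin{proof}
Obtain $\tilde w\in E^{\otimes n}$ from $w$ by replacing each tensor factor $u_x$ by $u_x\otimes u_0-u_0\otimes u_x$, and appending $n-2m$ factors $u_0$. Then $\tilde w\neq0$, and its weight $(n-m,\alpha)$ lies in $\Sigma_n^+$ by (3). The construction commutes with $GL$ of the span of the $u_x$ with $x\neq0$. Moreover, $\tilde w$ is fixed by the transvections $u_y\mapsto u_y+tu_0$.

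By (1), therefore, $\tilde w$ is fixed by the unipotent group $U$ generated by all transvections that lower the degree. Let $U^-$ be the opposite group. Since $U^-LU$ is dense in $GL(E)$, the module $\langle\tilde w\rangle$ is spanned by $U^-L\tilde w$. So its weights of degree $\deg\lambda$ are the $(n-m,\beta)$, with $\beta$ a weight of the $L$-module generated by $w$. All the weights in~\eqref{eq:weights} have degree $\deg\lambda$. By (2), none of them occurs in $\langle\tilde w\rangle$. Thus $\Sigma_n$ does not detect $(n-m,\alpha)$.
\end{proof}

\textbf{Inadmissible partitions.} Suppose that $\lambda$ is not $p$-admissible. By Theorems~\ref{thm:criterion} and~\ref{thm:young}, there are $\mu\dom\lambda$ and $0\neq w\in K(\mu;\lambda)$. Write $w$ as a tensor in $u_{\ep_1},\ldots,u_{\ep_s}$. Lemma~\ref{lm:lift} applies with $\deg x=x_1+\cdots+x_s$.

\textbf{Admissible partitions with a long first row.} Now take $\deg x=x_1+2(x_2+\cdots+x_s)$. The only vector of degree $1$ is $\ep_1$, and those of degree $2$ are $2\ep_1,\ep_2,\ldots,\ep_s$. Write a weight supported on these vectors as $(c,\beta)$, where $c$ is the multiplicity of $\ep_1$. For given $c=\lambda_1-2q$, the only such weight with sum $\lambda$ is $(c,q,\lambda_2,\ldots,\lambda_s)$.

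Let $\beta$ and $\gamma$ be compositions of $d$ with $s$ entries, such that $v_p(\beta!)<v_p(\gamma!)$. Suppose that $0\neq f\in M^{(c,d)}$ satisfies $\sigma_rf=0$ for $1\leqslant r\leqslant\max_i\beta_i$. Define $w\in M^{(c,\beta)}$ by
\begin{equation}\label{eq:w}
w(C,B_1,\ldots,B_s)=f(C).
\end{equation}
Transferring $r$ entries from a row $B_i$ into $C$ gives the function defined in the same way by $\sigma_rf$. So $w$ satisfies condition (1) of Lemma~\ref{lm:lift}. By Lemma~\ref{lm:obstruct}(1), the $L$-module generated by $w$ does not have the weight $(c,\gamma)$.

There are two sources of such elements $f$.
\begin{itemize}
\item If $c\geqslant d$, then $f=\prod_{i=1}^d(z_i-z_{d+i})\cdot z_{2d+1}\cdots z_{c+d}$ is killed by every $\sigma_r$ with $r\geqslant 1$.
\item If $c\geqslant p^j-1$, then $f=z_1\cdots z_{c-p^j+1}\,\sigma_{p^j-1}$ is killed by $\sigma_r$ for $1\leqslant r<p^j$, since $p$ divides $\binom{p^j-1+r}{r}$.
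\end{itemize}

In case (A1), suppose that~\eqref{eq:A1} fails. Take
\[
c=\lambda_1-2p,\qquad \gamma=(p,p,\lambda_3,\ldots,\lambda_s),\qquad \beta=(p+1,p-1,\lambda_3,\ldots,\lambda_s).
\]
Then $c\geqslant d$ or $c\geqslant p^2-1$, and $p+1<p^2$. So a suitable $f$ exists, and Lemma~\ref{lm:lift} applies to~\eqref{eq:w}.

In case (A3) with $\lambda_1\geqslant11$, take $c=\lambda_1-4\geqslant7$, $\gamma=(2,4,1^{s-2})$ and $\beta=(1,5,1^{s-2})$. The second source with $j=3$ provides $f$, and again Lemma~\ref{lm:lift} applies.

In case (A2) with $\lambda_1\geqslant10$, first form~\eqref{eq:w} with $c=\lambda_1-7\geqslant3$, $\gamma=(2,2,0,\ldots,0)$ and $\beta=(3,1,0,\ldots,0)$, using $j=2$. Then tensor it with the antisymmetrization of $u_{\ep_1}\otimes u_{2\ep_1}\otimes u_{\ep_2}\otimes\cdots\otimes u_{\ep_s}$. The result has weight $(\lambda_1-6,4,2,1^{s-2})$ and still satisfies (1). The $L$-module it generates does not have the weight $(\lambda_1-6,3,3,1^{s-2})$. So Lemma~\ref{lm:lift} applies in this case too.

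This proves the first statement.

\subsection{Validity of the duality}\label{sec:hold}

\begin{definition}
A \emph{labelling} of a composition $\nu$ assigns distinct nonzero vectors $x_i\in\ZZ_{\geqslant0}^s$ to its nonempty rows, so that $\sum_i\nu_ix_i\leqslant\lambda$ in every coordinate. Let $\Theta_d$ be the set of partitions of $d$ that have a labelling.
\end{definition}

Let $\tilde\Sigma_n$ be the set of partitions of $n$ that have a labelling when the label $0$ is also allowed. We may always give the label $0$ to the first row, by replacing or exchanging labels. Clearly $\Sigma_n\subseteq\tilde\Sigma_n$. Conversely, each member of $\tilde\Sigma_n$ is a coarsening of a member of $\Sigma_n$: add the deficit $\lambda-\sum\nu_ix_i$ to the label of one box in the row with the lexicographically largest label. Hence $\Sigma_n$ is complete if and only if $\tilde\Sigma_n$ is.

\begin{lemma}\label{lm:layers}
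If every $\Theta_d$ is complete, then every $\Sigma_n$ is complete.
\end{lemma}
\begin{proof}
Let $\mu\dom\nu\in\tilde\Sigma_n$, with the first row of $\nu$ labelled $0$. The moves into the first row produce $(\mu_1,\nu')$, where $\nu'$ has a labelling and $(\mu_2,\mu_3,\ldots)\dom\nu'$. So $\Theta_{n-\mu_1}$ detects $(\mu_2,\mu_3,\ldots)$. Appending the row $\mu_1$ shows that $\tilde\Sigma_n$ detects $\mu$.
\end{proof}

\begin{lemma}\label{lm:axis}
Suppose that $\nu\in\Theta_d$ has a labelling in which every row of length at least $p$ is labelled by a multiple of $\ep_1$. Then $\Theta_d$ detects every $\mu\dom\nu$.
\end{lemma}
\begin{proof}
Let the rows of length at least $p$ be the first $h$ rows. We may rearrange their labels into increasing order. The moves with donors among these rows then decrease $\sum\nu_ix_i$, so after performing them we are still in $\Theta_d$. The remaining donors have length less than $p$.
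\end{proof}

\textbf{Case (A0).} A row whose label is not a multiple of $\ep_1$ has length at most $\lambda_2<p$. So Lemma~\ref{lm:axis} shows that every $\Theta_d$ is complete.

The next case depends on the following lemma, which explains the bound~\eqref{eq:A1}.

\begin{lemma}\label{lm:key}
Let $q\geqslant p$, and let $\tau$ be a composition whose parts are all less than $p$.
\begin{enumerate}
\item Every element of $K((q+1,p-1,\tau);(q,p,\tau))$ is constant.
\item If $c<\min\{p^2-1,\ q+p+|\tau|\}$, then $(c,q+1,p-1,\tau)$ is detected by the set consisting of $(c,q,p,\tau)$ and the compositions $(c+j,q-j,p-1,1,\tau)$ for $j=1$ and $j=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w$ lie in the kernel. The pair $(q-1,p-1)$ is $p$-admissible, so by Lemma~\ref{lm:tworow} the value of $w$ depends only on the rows $\tau$. Fix all of these rows except one, of length $t\geqslant 1$. We are left with a function $w(A,B,T)=g(T)$ on tabloids of shape $(q+1,p-1,t)$, and we claim that $g$ is constant.

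Given a tabloid $(Q,P,T_0)$ of shape $(q,p,t)$, sum $w$ over all $(A,B,T)$ such that $T\subset P$, and $B$ is the union of $P\setminus T$ and a $(t-1)$-subset of $T_0$. This defines an equivariant map, so $t\sum_{T\subset P}g(T)=0$ for every $p$-set $P$. In other words $\sigma_{p-t}g=0$, where $g$ is regarded as a polynomial of degree $t$ in $q+p+t$ variables.

For a transposition $(a\,b)$, write $g-(a\,b)g=(z_a-z_b)g'$, where $g'$ has degree $t-1$ in the other variables. In those variables $\sigma_{p-t}g'=0$, and $\sigma_{p-t}$ is a nonzero multiple of $\sigma_1^{p-t}$. There are more than $2p-2$ variables, so Lemma~\ref{lm:sigma}, applied in the degrees $t-1,\ldots,p-2$, gives $g'=0$. This proves the claim.

Hence $w$ is unchanged when an entry of the first row is exchanged with any other entry. Such exchanges connect all tabloids, so $w$ is constant.

(2) Let $w$ be killed by all maps to the three given shapes. By (1), its value at a tabloid with first row $C$ depends only on $C$; call it $f(C)$. For $j=1$ and $j=p$, the vector $\psi^{(j)}_{12}w$ has weight $(c+j,q+1-j,p-1,\tau)$, which is a coarsening of a given shape. So this vector vanishes, and $\sigma_1f=\sigma_pf=0$. There are $c+q+p+|\tau|>2c$ variables, so $f=0$ by Lemma~\ref{lm:sigma}.
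\end{proof}

\textbf{Case (A1).} Assume~\eqref{eq:A1}, and put $\tau=(\lambda_3,\ldots,\lambda_s)$. Let $\mu\dom\nu$, where $\nu$ is minimal in $\Theta_d$ for the dominance order. By Lemma~\ref{lm:axis}, we may assume that some row of length at least $p$ has a label that is not a multiple of $\ep_1$. This row has length exactly $p$, and it uses up the whole second coordinate. We may take its label to be $\ep_2$. Call it the \emph{special row}.

We first determine $\nu$. In any such labelling, $\sum\nu_ix_i$ agrees with $\lambda$ in each coordinate $j\neq2$. Otherwise we could split a box off the special row and label it $\ep_2+\ep_j$, contrary to minimality.

Next, no label has the form $\ep_j+y$ with $j\geqslant3$ and $0\neq y\in\ZZ_{\geqslant0}^s$. Otherwise relabel one box of that row by $\ep_j$, and one box of the special row by $\ep_2+y$. The row labelled $\ep_j$ previously had length at most $\lambda_j-1\leqslant p-2$, so the new partition is strictly smaller than $\nu$.

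It follows that $\nu$ consists of the special row, the rows $\tau$, and rows $\rho_1\geqslant\cdots\geqslant\rho_\ell$. The last of these may be labelled $\ep_1,2\ep_1,\ldots,\ell\ep_1$, and then
\[
\rho_1+2\rho_2+\cdots+\ell\rho_\ell=\lambda_1.
\]
Let $h$ be the number of indices $i$ with $\rho_i\geqslant p$. Order the rows of $\nu$ as $\rho_1,\ldots,\rho_h$, then the special row, then the shorter rows. Consider the moves leading to $\mu$.

Suppose that one of the first $h$ rows is a donor. Perform all moves from these rows. The first coordinate of the sum of the labels drops below $\lambda_1$, so we can split a box off the special row and label it $\ep_1+\ep_2$. The resulting partition is dominated by $\mu$, and Lemma~\ref{lm:axis} applies to it.

Suppose that none of the first $h$ rows is a donor. If the special row is not a donor either, then all donors are shorter than $p$, and we are done. Otherwise perform one move from the special row, say to $\rho_i$ with $i\leqslant h$, and call the result $\nu'$. All remaining donors are shorter than $p$, so it suffices to detect $\nu'$. There are three possibilities.
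\begin{itemize}
\item Let $i<\ell$. Relabel one box of the special row of $\nu$ by $i\ep_1$, and one box of $\rho_\ell$ by $(\ell-i)\ep_1+\ep_2$. This gives a member of $\Theta_d$ of which $\nu'$ is a coarsening.
\item Let $i=\ell=1$. Then $(\rho_1,p)=(\lambda_1,p)$ is $p$-admissible, and Lemma~\ref{lm:tworow}(2) applies.
\item Let $i=\ell\geqslant2$. Put $c=\rho_{\ell-1}$ and $q=\rho_\ell\geqslant p$. Then $c\leqslant\lambda_1-2p$, so Lemma~\ref{lm:key}(2) applies by~\eqref{eq:A1}. Append the rows $\rho_1,\ldots,\rho_{\ell-2}$ to the three shapes of that lemma. The first shape becomes $\nu$. The other two have labellings in which the extra box receives $\ep_1+\ep_2$, the first coordinate of the sum being $\lambda_1-j+1$. So $\Theta_d$ detects $\nu'$.
\end{itemize}

\textbf{Cases (A2) and (A3).} Here $p=2$ and $\lambda=(a,b,1^r)$, where $(a,b)$ is $(4,3)$, $(6,3)$, $(8,3)$ or $(7,4)$.

It suffices to treat $r=0$. Indeed, a row whose label involves a coordinate beyond the second has length $1$. So the labelled partitions for $\lambda$ are those for $(a,b)$ with at most $r$ single boxes appended as last rows. Given $\mu$ dominating such a partition, perform first the moves not involving these boxes. The result is detected by the case $r=0$, and the remaining moves are coarsenings.

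Let $r=0$. Separate the rows labelled by multiples of $\ep_1$ from the others. This shows that $\Theta_d$ consists of the unions $\rho\cup\pi$ of size $d$ with $|\pi|\leqslant b$ and $\sum_ii\rho_i+g(\pi)\leqslant a$. Here $g(\pi)$ is the least total first coordinate in a labelling of $\pi$ by vectors with positive second coordinate. Its nonzero values are
\begin{align*}
b=3:&\quad g(21)=1,\quad g(1^3)=3;\\
b=4:&\quad g(1^3)=g(31)=1,\quad g(2^2)=2,\quad g(21^2)=3,\quad g(1^4)=6.
\end{align*}
This description gives the minimal elements of the sets $\Theta_d$. In the following table, semicolons separate successive values of $d$.
\[
\begin{array}{c|l}
(a,b)&\text{minimal elements of }\Theta_d\\ \hline
(4,3)&1^d\ (d\leqslant4);\quad 21^3;\quad 321;\quad 43\\
(6,3)&1^d\ (d\leqslant5);\quad 2^21^2;\quad 321^2;\quad 431;\quad 63\\
(8,3)&1^d\ (d\leqslant5);\quad 21^4;\quad 2^21^3;\quad 32^21;\quad 432,\ 521^2;\quad 631;\quad 83\\
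(7,4)&1^d\ (d\leqslant6);\quad 2^21^3;\quad 32^21,\ 41^4;\quad 431^2;\quad 541;\quad 74
\end{array}
\]
By Theorems~\ref{thm:criterion} and~\ref{thm:young}, a $2$-admissible partition detects everything that dominates it. The entries that are not $2$-admissible are handled as follows.
\begin{itemize}
\item A partition dominating $2^21^{d-4}$ is a coarsening of it or of $31^{d-3}$. In the three cases that occur, $31^{d-3}\in\Theta_d$.
\item A partition dominating $32^21$ is a coarsening of one of $32^21$, $3^21^2$, $421^2$, $51^3$. All four lie in $\Theta_8$ for both $(8,3)$ and $(7,4)$.
\item A partition strictly dominating $432$ either equals $441$ or dominates the $2$-admissible partition $521^2\in\Theta_9$. The partition $441$ is detected by $432$, because $(3,2)$ is $2$-admissible.
\item A partition strictly dominating $541$ either is its coarsening $55$ or dominates the $2$-admissible partition $631\in\Theta_{10}$.
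\end{itemize}
So every $\Theta_d$ is complete. With Lemma~\ref{lm:layers}, this finishes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Small values of $n$}

\begin{proposition}\label{prop:mono}
If Schur--Weyl duality holds on $\Sym^\lambda(R^{n+1})$, then it holds on $\Sym^\lambda(R^n)$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:ring} we may take $R=F$. Let $\mu\in\tilde\Sigma_n^+$. Adding a box to the first row gives $\mu'\in\tilde\Sigma_{n+1}^+$, so $M^{\mu'}$ embeds in a sum of modules with types in $\tilde\Sigma_{n+1}$. Restrict this embedding to $S_n$. The source then has $M^\mu$ as a summand, and the target has all its types in $\tilde\Sigma_n$. So $\tilde\Sigma_n$ detects $\mu$.
\end{proof}

\begin{example}
Let $\lambda=(2,2)$ and $p=2$. We have $\Sigma_7=\{61,\,52,\,51^2,\,421,\,41^3,\,32^2\}$. Each $\nu$ in this set has $8\mid\nu!$, whereas $\mu=(3,3,1)\in\Sigma_7^+$ has $\mu!=36$. So the duality fails for $n=7$, by Lemma~\ref{lm:obstruct}(1). For $n=6$, every member of $\Sigma_6^+$ other than $2^3\in\Sigma_6$ dominates the hook $31^3\in\Sigma_6$. Hence the duality holds exactly for $n\leqslant6$.
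\end{example}

\section{Semisimplicity of the multiset partition algebra}

\begin{theorem}\label{thm:ss}
Let $F$ be any field, and let $\lambda$ be a partition of $k\geqslant1$. Let $v\in\ZZ$, or let $v\in F$ if $F$ has characteristic $0$. Then $\MP_\lambda(v)$ is semisimple over $F$ if and only if one of the following holds:
\begin{enumerate}
\item the image of $v$ in $F$ is none of $0,1,\ldots,2k-2$;
\item $F$ has characteristic $2$, $\lambda=(2)$, and $v\equiv3\pmod4$.
\end{enumerate}
\end{theorem}
\begin{proof}
First let $F$ have characteristic $p>0$. Integer-valued polynomials are periodic modulo $p$, with period a power of $p$. So we may replace $v$ by an integer $n\geqslant2k$ congruent to it modulo a high power of $p$. The algebra is then $\End_{S_n}(M)$, where $M=\Sym^\lambda(F^n)$.

\textbf{Necessity.} Suppose that this algebra is semisimple. The module $M$ and all simple $FS_n$-modules are self-dual, so each simple submodule of $M$ is the image of an endomorphism $\theta$. Writing $\theta=\theta\eta\theta$ shows that it is also the image of the idempotent $\theta\eta$. Hence $M$ is semisimple, and so is $N=M^{(n-k,k)}$, which embeds in the summand $M^{(n-k,\lambda)}$.

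The orbit basis of $\End_{S_n}(N)$ consists of symmetric matrices, so this algebra is commutative and $N$ is multiplicity free. Therefore $N$ has no nonzero totally isotropic submodule: a simple one would occur a second time as the quotient of $N$ by its orthogonal complement.

For $1\leqslant i\leqslant k$, put $j=k-i$ and $h=\prod_{t=1}^j(z_t-z_{j+t})$. The adjoint of multiplication by $\sigma_i$ sends $h\sigma_i$ to $\binom{n-2j}{i}h$. If this coefficient were zero, the nonzero vector $h\sigma_i$ would generate a totally isotropic submodule. Thus
\begin{equation}\label{eq:binom}
\binom{n-2k+2i}{i}\not\equiv0\pmod p\qquad(1\leqslant i\leqslant k).
\end{equation}
The cases $i\leqslant m:=\min\{k,p-1\}$ say that $n$ is not congruent to any of $2k-2m,\ldots,2k-2$. If $p>k$, this is (1). If $3\leqslant p\leqslant k$, it is impossible, since these $2p-3$ consecutive integers cover all residues.

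If $p=2\leqslant k$, the cases $i=1,2$ of~\eqref{eq:binom} force $n-2k\equiv3\pmod4$, and then the case $i=3$ fails. So $k=2$ and $n\equiv3\pmod4$. For $\lambda=(1,1)$, the transitive summand $M^{(n-2,1,1)}$ has even dimension, so it is not semisimple. This leaves (2).

\textbf{Sufficiency.} Assume (1), so that $n\equiv n_0\pmod p$ with $2k-1\leqslant n_0<p$. The indecomposable summands of $M$ are Young modules $Y^\kappa$, where $\kappa=(n-|\mu|,\mu)$ and $|\mu|\leqslant k$. The $p$-core of $\kappa$ is $(n_0-|\mu|,\mu)$, except that it is $(p+k-1,k)$ when $\mu=(k)$ and $n_0=2k-1$. So these partitions lie in distinct blocks.

The module $Y^\kappa$ lifts to characteristic $0$, together with its endomorphisms. The character of the lift is $\chi^\kappa$ plus characters in the same block indexed by partitions strictly dominating $\kappa$; see~\cite{James}. Here there are no such characters. Hence $\End_{S_n}(Y^\kappa)=F$, and $\End_{S_n}(M)$ is a product of matrix algebras.

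Assume (2), so that $M=M^{(n-1,1)}\oplus M^{(n-2,2)}$. Since $n$ and $\binom n2$ are odd, the constants split off both summands. On the submodule $S\subset M^{(n-1,1)}$ of vectors with coordinate sum zero, multiplication by $\sigma_1$ followed by its adjoint is the odd scalar $n-2$. So $M\cong F^{\oplus2}\oplus S^{\oplus2}\oplus X$ with $X\neq0$. The centralizer has dimension $9$, and it contains the product of $F$ and two $2\times2$ matrix algebras. It therefore equals this product.

\textbf{Characteristic zero.} The sufficiency of (1) is proved in~\cite[Section 6]{NPS}. Let $v\in\{0,\ldots,2k-2\}$. If $\MP_\lambda(v)$ were semisimple, its integral trace form would be nondegenerate, and it would remain so modulo all large primes. This contradicts the case of positive characteristic.
\end{proof}

\end{document}
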